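# Intrinsic Universality of a Single Signal Machine: Real Speeds, Transcendence and Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal machine moves dimensionless signals along the real line and rewrites them when they collide. Becker et al. built a universal signal machine for each finite set of speeds. They left open whether an approximate notion of simulation allows one machine to simulate all the others. This paper settles the question for arbitrary real speeds, with a simulation that runs in real time, is decoded locally and preserves the structure of collisions.

One machine simulates every signal machine, on every configuration, through a local encoding. The encoding is explicit when the simulated speeds are algebraic. For other speeds, an explicit encoding covers almost all configurations, and a Hamel basis covers them all.

This use of choice cannot be removed. For every machine there is another one whose collisions it cannot even detect through a Borel local encoding. Consequently, with Borel local encodings, the machines with speeds in a given field have an intrinsically universal member exactly when that field has finite transcendence degree. With unrestricted local encodings, the existence of an intrinsically universal signal machine is independent of ZF + DC.

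**Key-Words.** Abstract Geometrical Computation; Baire category; Intrinsic universality; Signal machine; Transcendence degree

## 1 Introduction

*Signal machines* are a continuous model of the particles and collisions seen in one-dimensional cellular automata (Durand-Lose, 2008a). Points called *signals* travel on the real line. Each has one of finitely many types, and the type fixes its speed. When signals meet, a rule replaces them with others, so that a run draws a planar network of segments, its *space-time diagram*. These machines have the power of the linear version of the Blum–Shub–Smale (BSS) model (Blum et al., 1989; Durand-Lose, 2007). They have more when collisions may accumulate (Durand-Lose, 2008b).

A member of a class is *intrinsically universal* when it reproduces the dynamics of all members, and not only the functions they compute. There are such cellular automata (Ollinger, 2003) and such tile sets (Doty et al., 2012). For signal machines, Becker et al. (2021) constructed one universal machine per finite set of speeds. Their simulator keeps a signal exactly on each simulated signal, so it must own every simulated speed, and no single machine is universal in their sense. They suggested that a definition allowing approximation might change this. Durand-Lose and Emmanuel (2021) later gave a single machine that draws a segment of any prescribed slope as a set of accumulation points, but it does not simulate collisions.

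Approximating the drawing is only part of the problem. Three signals that meet at one point trigger a different rule from three that narrowly miss. A simulator must therefore decide exact linear equalities between initial distances, with coefficients that depend on the simulated speeds. Its own tests have coefficients in the field generated by its own speeds. This kind of limitation is familiar for linear machines over the reals (see Meer and Michaux, 1997). The issue is how much of it can be removed by encoding the initial configuration.

The simulation used here keeps the local decoding of Becker et al. (2021). The decoded picture must be a continuous image of the simulated diagram, with the same labels. No point may move by more than $\varepsilon$ times the size of the details around it. Comparing diagrams up to deformation goes back to Becker et al. (2013), and the measure of size is the *local feature size* of Ruppert (1995). The encoding is *local*: the pattern standing for an initial signal depends only on its neighbours. Without some such restriction, the encoder could carry out the simulation itself.

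The results are as follows.

- One machine with rational speeds simulates every signal machine, for every $\varepsilon$ (Theorem 16). The encoding is explicit for algebraic speeds. For arbitrary speeds, an explicit encoding covers all rational and almost all real configurations, and one built from a basis in the sense of Hamel (1905) covers every configuration.
- No machine simulates all the others through Borel local encodings, or through encodings computed by BSS machines (Theorem 15). This does not depend on the kind of approximation allowed. It holds even if the simulator only has to report that some rule has been applied.
- With Borel local encodings, a field of speeds has a universal machine if and only if its transcendence degree is finite. With arbitrary local encodings, a universal machine exists in ZFC, but this is not provable in ZF + DC (Theorem 17).

In the construction, each initial signal broadcasts a description of itself. The line is covered by small computers, called *cells*, which record these messages and compute the nearby part of the diagram exactly. They then draw a rounded copy of it, on which all cells agree. A cell that faces too much detail splits in two. Cells compute in bounded time by shrinking, a device from Durand-Lose (2006), and splitting trees that carry real registers appear in Durand-Lose and Emmanuel (2021). The result is a simulator with a fixed set of speeds. The theorem of Becker et al. (2021) then turns it into a fixed machine.

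Section 2 contains the definitions. Cells are built in Sect. 3 and the encoding is given in Sect. 4. The rounded diagram is defined in Sect. 5 and drawn in Sect. 6. The obstruction is proved in Sect. 7. The main theorems and some perspectives are in Sect. 8.

## 2 Definitions

**Definition 1.** A *signal machine* has a finite set $M$ of *meta-signals*, a real *speed* for each of them, and a set $R$ of *collision rules*. A rule has an input and an output, both sets of meta-signals with distinct speeds. Each such set with at least two elements is the input of exactly one rule.

A *configuration* has finitely many *sites* $x_1<\dots<x_n$, each carrying a *value* in $M\cup R$. A rule placed on a site emits its output. The *gaps* are $G_i=x_{i+1}-x_i$, the *diameter* is $x_n-x_1$, and $d_i$ is the distance from $x_i$ to the nearest other site. If $n=1$, both $d_1$ and the diameter are taken to be $1$.

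Signals move uniformly, and signals that meet are replaced according to their rule. The run goes from one collision time to the next. If there are infinitely many such times and they converge, their limit $T$ is the *first accumulation time*. Otherwise $T=\infty$.

### 2.1 Diagrams and Local Feature Size

Dividing all speeds by a positive integer only changes the unit of time. The speeds of a *simulated* machine are therefore taken in $[-\frac12,\frac12]$. Points are written $p=(x_p,t_p)$ with $t_p\ge0$. The norm is the maximum norm, and $B(p,r)$ is the closed ball in this half-plane.

The *cone* of $q$ is
$$\Gamma(q)=\{p : |x_p-x_q|\le t_q-t_p\},$$
and $q$ is *in the future* of the points of $\Gamma(q)$. No signal enters a cone, so the evolution inside it depends only on the sites in its base. The cone is *finite* if this evolution has finitely many collisions.

Let $\Omega$ be the set of points $p$ such that $|x_p-x_q|<t_q-t_p$ for some finite cone $\Gamma(q)$. It is open, it contains the cone of each of its points, and it contains all points before time $T$. The *diagram* $D$ is the set of points of $\Omega$ occupied by a site, a signal or a collision. Each of them has a *label* in $M\cup R$.

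The *features* of $D$ are its *vertices* (sites and collisions) and its signals, endpoints included. The *local feature size* $\lambda(p)$ is the supremum of the radii $r$, at most the diameter, such that $B(p,r)\subset\Omega$ and any two features meeting $B(p,r)$ have a common point. It is positive on $D$.

### 2.2 Simulation

An *encoding* replaces each site $x_i$ with a finite non-empty *pattern* of sites of the simulator, within distance $d_i/3$ of $x_i$. It is *local*, of radius $r$, if the pattern as seen from $x_i$ depends only on the values of $x_{i-r},\dots,x_{i+r}$ and the gaps between them. It is *Borel* if, for each sequence of values, the patterns are Borel functions of the gaps.

A *decoder* assigns a subset of $M\cup R$ to each point of a configuration of the simulator. Empty points get the empty set. For an occupied point, the subset depends only on the values at that point and at a bounded number of occupied points on each side. It does not depend on their distances.

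**Definition 2.** Let $0<\varepsilon<\frac12$. Given an encoding and a decoder, $\mathcal B$ *$\varepsilon$-simulates* $\mathcal A$ on a configuration $c$ if the run of $\mathcal B$ from the encoding of $c$ has no accumulation before $T$, and there is a continuous map $\varphi$ from $D$ to the half-plane such that:

1. $\varphi$ fixes the sites, and time strictly increases along the image of each signal;
2. $\|\varphi(p)-p\|\le\varepsilon\lambda(p)$ for all $p\in D$;
3. at each point $z$ before time $T$, the decoder returns the set of labels of the points of $\varphi^{-1}(z)$.

Here $D$ and $T$ refer to the run of $\mathcal A$ from $c$. The encoding and the decoder may depend on $\mathcal A$ and $\varepsilon$, but not on $c$.

Taking $\varphi$ to be the identity gives back exact simulation. In general, *disjoint features have disjoint images*. Indeed, suppose $\varphi(p)=\varphi(p')$ with $\lambda(p')\le\lambda(p)$. Then $\|p-p'\|\le2\varepsilon\lambda(p)<\lambda(p)$, so any features through $p$ and $p'$ intersect. Images of signals with a common vertex may overlap. This has to be allowed, since a simulated collision can have more inputs than the simulator has speeds. Nothing is required after time $T$, so a collision within its tolerance of $T$ may go undisplayed.

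The following published result is used once, in Sect. 8. The statement about the field can be read from the formulas for the speeds in its proof.

**Theorem 3** (Becker et al., 2021). *For each finite set $S$ of speeds there is a machine $\mathcal U_S$, with speeds in $\mathbb Q(S)$, with the following property. For every machine $\mathcal B$ with speeds in $S$, there are a decoder and a fixed pattern for each meta-signal and rule of $\mathcal B$. If each site $x_i$ is replaced by its pattern scaled by $d_i/3$, the decoder recovers the exact configuration of $\mathcal B$ at every time before the first accumulation of $\mathcal B$.*

One might hope to leave at least the collisions in place. This is impossible, whatever the encoding.

**Lemma 4.** *For every machine $\mathcal B$ there is a run of a machine with rational speeds whose collision abscissas are not all collision abscissas of any one run of $\mathcal B$.*

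*Proof.* Let $\mathcal O$ be the ring generated by the speeds of $\mathcal B$ and the inverses of their non-zero differences. In a run of $\mathcal B$, all collision coordinates lie in the $\mathcal O$-module generated by the initial positions. Being a finitely generated ring, $\mathcal O$ is Noetherian and has a finite residue field. So some prime $\ell$ is not invertible in it.

Let a signal bounce at speeds $\pm\frac12$ between a wall at $0$ and a wall approaching at speed $\frac12\frac{\ell-1}{\ell+1}$. It hits the moving wall at abscissas $\delta\ell^{-k}$ for some $\delta>0$. If these all lay in a finitely generated module, the chain $\mathcal O\delta\ell^{-k}$ would stabilise, giving $1/\ell\in\mathcal O$. ∎

## 3 Computing inside a Cell

### 3.1 Atoms

It is convenient to let several signals travel together. A machine is described by finitely many *atoms*, each with a speed, and by what happens to the set of atoms at a point where different speeds meet. Taking as meta-signals the non-empty sets of atoms of equal speed gives an ordinary machine with the same speeds.

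Atoms cross unchanged unless stated otherwise. When several of the interactions below fall on one point, they are all carried out. A *mark* is a set of stationary atoms at one place, and these atoms are its *labels*.

### 3.2 Linear Programs

Fix $\theta_1,\dots,\theta_m\in(0,1)$, possibly with $m=0$. A *linear program* is a Turing machine whose input is a finite list of labelled reals. It reads the labels and may ask for the sign of any linear form in the inputs with coefficients in $\mathbb Z[\theta_1,\dots,\theta_m]$. It outputs a finite list of labelled *dyadic forms*, that is, linear forms in the inputs with coefficients in $\mathbb Z[\frac12]$.

Signal machines can run such programs (Durand-Lose, 2007). An implementation is given here because bounds on time and space are needed.

The inputs are the offsets of marks from an *origin* mark, and an *end* mark stands at offset $e$. There are finitely many registers, each a label on some mark. A *head* of speed $\pm1$ carries the finite control. It begins and ends each of the following instructions at the origin.

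- **Scan.** The head goes to the end mark and back, reading and rewriting labels as a finite automaton. This compares or copies registers, or moves a pointer to the next input.
- **Scaling by $\kappa\in\{\frac12,\theta_1,\dots,\theta_m\}$.** The head leaves together with an atom of speed $\kappa/(2-\kappa)$. Each selected label, at offset $y$, is picked up by the head and sent left at speed $-1$. It meets the slow atom at offset $\kappa y$ and is put down there. The head turns at the end mark and erases the slow atom on its way back.
- **Sum**, for $y+y'\le e$. An atom of speed $\frac13$ leaves while the head makes a round trip to $y$ and then one to $y'$. Leaving again after a delay $2(y+y')$, the head catches that atom at offset $y+y'$.
- **Difference**, for $y>y'$. The head makes a round trip to $y$ while another atom makes one to $y'$. On its return the latter leaves at speed $\frac13$. The head leaves $2(y-y')$ later and catches it at offset $y-y'$.

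Zero or equal operands are detected by a scan. Each instruction stays in $[0,e]$ and takes time $O(e)$, with an absolute constant.

A counter with value $k$ is a register at offset $2^{-k}e$. It is incremented by halving, decremented by a sum, and tested by comparison with the end mark. Counters simulate the Turing machine (Minsky, 1967).

To evaluate a linear form, its positive and negative monomials are summed separately, after division by a power of two large enough to prevent overflow. Comparing the two sums gives the sign. For an output in $[0,e]$, their difference is added to itself repeatedly to restore the scale.

### 3.3 Rounds

Cells are described in coordinates $(X,Y)$, where $Y$ is time. The *slanted time* is $Z=Y-X$, which is constant along atoms of speed $1$. Let $C$ be a large power of two, fixed below. *Rays* are atoms of speed $v=1/(16C)$ that are never altered.

A *cell* $(a,w,\tau)$ has the *column* $[a,a+w)$. It consists of an origin at $a$, a *gauge* at $a+w/2$, and memory marks between them. It starts at the point $(a,\tau)$, at slanted time $Z_0=\tau-a$, and performs one *round*.

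1. **Snapshot.** The origin emits a *clock* of speed $1/(2C-1)$ and a *probe* of speed $\frac12$. The probe leaves a mark, labelled by the ray, wherever it meets a ray strictly between the origin and the gauge. At the gauge it adds an end mark and a movable copy of the gauge. It returns as the head.
2. **Computation.** The memory marks, the snapshot marks and the movable gauge are halved twice, so that the end mark stands for the offset $2w$. The program is run on them. After each instruction, all marks except the origin and the fixed gauge are halved. Tests and outputs are homogeneous, so only the scale is affected. When the program stops, inputs and registers are erased, but the movable gauge is kept. The end mark is moved to the rightmost of the outputs and the movable gauge.
3. **Expansion.** The movable marks are doubled until a scan finds the two gauges together. To double, atoms of speeds $\frac13$ and $\frac12$ leave the origin. The first picks up each mark, at offset $y$, and sends it on at speed $1$. The mark meets the second atom at offset $2y$ and is put down with a tag, which prevents it from being picked up again. The first atom stops at the old end mark and the second at the new one. The head returns from there and removes the tags.
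4. **Release.** The clock erases the fixed gauge and returns at speed $-1$, reaching the origin at time $\tau+Cw$. It becomes a *release* of speed $1$, which runs to the end mark and erases what is left of the cell. Outputs are dormant until the release *activates* them. An activated origin starts a new cell, called a *child*.

Suppose all outputs lie in $[0,2w)$. In each of steps 2 and 3, the successive values of $e$ form a geometric sequence bounded by $2w$. So steps 1 to 3 take time $O(w)$, with a constant that depends neither on the program nor on its running time. Fix $C$ so that they end before $\tau+Cw/2$, when the clock has not yet reached the gauge.

The probe and the clock of a child are slower than the release, and none of its atoms is faster. Its activity therefore stays behind the release of its parent. This proves the following.

**Lemma 5.** *Suppose the program halts with outputs in $[0,w')$, where $w'$ is $w$ or $2w$. Then the round consists of finitely many segments, lying in the region $a\le X<a+w'$, $Z_0\le Z\le Z_0+Cw$. Each output is activated at its prescribed offset, at slanted time $Z_0+Cw$.*

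## 4 Encoding of Signals

From now until Sect. 7, a machine $\mathcal A$ and a tolerance $\varepsilon$ are fixed. Let $\eta\le\varepsilon/8$ be a power of two, and let $F$ be the field generated by the speeds of $\mathcal A$.

### 4.1 Records and Messages

A *record* consists of a finite word and reals $z_1,\dots,z_N$. To write it in an interval $[\alpha,\alpha+\ell]$, take the least $b\ge0$ such that $|z_j|<2^{b-1}\ell$ for all $j$. Place:

- two delimiters at the ends;
- a mark at $\alpha+3\cdot2^{-j-1}\ell+2^{-j-b}z_j$ for each $j$;
- a special mark at $\alpha+2^{-\nu}\ell$, where $\nu\ge1$ codes $b$ and the word.

These points are distinct. Linear programs can read and write records, since the positions and the data are dyadic forms in each other.

Each site has a *unit* $u_i\le d_i$. For $i<n$, set $u_i=2^{-k_i}G_i$, with $k_i\ge0$ least such that $u_i\le d_i$. Set $u_n=d_n$. Every distance between sites is then an integer combination of units. Put
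$$w_i=\eta u_i/32 .$$

The *message* of site $i$ is a record written with rays in $[x_i+w_i/8,\;x_i+w_i/4]$. Its delimiters determine $x_i$ and $u_i$. It contains the value of the site, the integer $k_i$ (or the indication that $i=n$), and a *code* for $u_i$.

### 4.2 Exact Tests

Two kinds of codes are used.

- **Algebraic codes.** Suppose the $\theta_j$ are algebraically independent and $F$ is algebraic over $K=\mathbb Q(\theta_1,\dots,\theta_m)$. Let $b_1,\dots,b_l$ be a basis of the compositum $KF$ over $K$. The code is the list $b_1u_i,\dots,b_lu_i$.
- **Linear codes.** The code is an expression $u_i=\sum_\nu f_\nu h_\nu$, with the $f_\nu\in F$ given in the word and the $h_\nu$ given as reals. It also lists $su_i$ for each speed $s$ of $\mathcal A$. The linear codes of a configuration are *sound* if all their reals $h_\nu$ lie in the rational span of one set that is linearly independent over $F$.

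The fields $F$ and $KF$ are finite extensions of fields of rational functions over $\mathbb Q$. A finite presentation of them can be built into the program. The program can then do arithmetic in them, test equality, and find linear dependencies over $\mathbb Q$.

**Lemma 6.** *From messages with algebraic codes, or with sound linear codes, a linear program can find the sign of $\sum_j f_ju_j$ for any given $f_j\in F$.*

*Proof.* With algebraic codes, expand each $f_j$ in the basis $b_1,\dots,b_l$. The sum becomes a linear form in the listed reals with coefficients in $K$. Multiplying by the square of a common denominator gives a form that the program may test.

With linear codes, the sum is an $F$-linear combination of reals $h_\nu$. Choose a basis $e_1,\dots,e_l$ of the rational span of its coefficients, and rewrite it as $\sum_k e_ky_k$. Each $y_k$ is a rational combination of the $h_\nu$, so the program can test whether it vanishes. If they all do, the sum is zero.

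Otherwise the sum is not zero. To see this, expand the $y_k$ over the $F$-independent set given by soundness. Some element of that set gets a non-trivial rational combination of the $e_k$ as its coefficient.

The sign is then found by approximation. Comparisons with multiples of a unit $u$ give arbitrarily good approximations of $y_k/u$ and of the speeds, hence of the $e_k$. These are refined until the sum is separated from zero. ∎

This gives four encodings.

- **(E1)** Algebraic codes.
- **(E2)** The linear codes $u_i=1\cdot u_i$. They are sound if the gaps are commensurable, and also if the gaps are linearly independent over $F$.
- **(E3)** The expansion of $u_i$ in a basis of $\mathbb R$ over $F$, fixed once and for all. These codes are always sound.
- **(E4)** The expansion of $u_i$ in the maximal $F$-independent family of gaps chosen greedily from the left (or $u_1=1\cdot u_1$ if $n=1$). These codes are always sound.

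In (E1) to (E3), a message depends only on its site and the two adjacent gaps. In (E1) and (E2) it has a bounded number of rays, and up to the scale $u_i$ it depends only on the value of the site and on $k_i$. Encoding (E4) is not local. It is Borel, because $F$ is countable.

## 5 Rounding a Space-Time Diagram

This section defines the map $\varphi$. Its image uses only the speeds $\pm1$, and any cell that knows the relevant sites can compute it.

### 5.1 Sampling the Signals

Every feature has a *root*. A site is its own root. A signal has the root of its starting vertex, and a collision has the root of its leftmost incoming signal.

Each $p\in D$ is given a *radius* $r(p)$. For the site $x_j$ it is $u_j/4$. The ball of that radius lies in $\Omega$ and meets only the site and its outgoing signals.

For $t_p>0$, let $u$ be the unit of the root of $p$. Try $r=2^{-k}u$ for $k=1,2,\dots$, and keep the first value that passes these tests, made in order:

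1. $r\le t_p/8$;
2. the cone with apex $(x_p,t_p+3r)$ contains at most $k$ collisions;
3. either $B(p,r)$ meets only one feature, or it contains exactly one vertex and every signal meeting it is incident to that vertex.

The second test puts the ball inside $\Omega$. Hence $r(p)\le\lambda(p)$ in all cases.

Each signal is cut into *steps* by *samples*. The first sample is its starting vertex. Let $p$ be a sample that is not the end of the signal. If the signal ends by time $t_p+2\eta r(p)$, its end is the next sample. Otherwise the next sample is its point at time $t_p+\eta r(p)$.

**Lemma 7.** *The radius is defined on all of $D$. Every compact subset of $\Omega$ contains finitely many samples, and the steps cover every signal.*

*Proof.* Let $Q\subset\Omega$ be compact and disjoint from $t=0$. A neighbourhood of $Q$ is covered by finitely many finite cones. There are finitely many units. So tests 1 and 2 hold on $Q$ for all $r$ below some $\delta>0$.

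Decrease $\delta$ so that it is below every unit, and so that the ball of radius $2\delta$ around each vertex near $Q$ meets only that vertex and its signals. If $p\in Q\cap D$ is within $\delta/2$ of a vertex, the trial radius in $(\delta/2,\delta]$ passes test 3. The other points of $Q\cap D$ stay at a uniformly positive distance from all features but their own signal. For them, every sufficiently small radius passes. Thus $r$ is defined and bounded below on $Q\cap D$.

Samples other than sites occur no earlier than $\min_j\eta u_j/4$. Finitely many signals meet a compact subset of $\Omega$, and on each of them every step but the last takes time $\eta r(p)$. Both remaining claims follow. ∎

### 5.2 Moving the Samples onto a Grid

Sites stay in place. Let $p$ be another sample, with root $x_j$. Let $\gamma$ be the largest number $2^{-k}u_j$ such that every step starting or ending at $p$ lasts at least $32\gamma$. Set
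$$\varphi(p)=\Bigl(x_j+\gamma\Bigl\lfloor\frac{x_p-x_j}{\gamma}\Bigr\rfloor,\ \gamma\Bigl\lfloor\frac{t_p}{\gamma}\Bigr\rfloor+2\gamma\Bigr).$$
This moves $p$ left by less than $\gamma$ and forward by an amount in $(\gamma,2\gamma]$. In particular $\varphi(p)$ is in the future of $p$.

Consider a step from $p$ to $p'$ of duration $h$. The vector $(\Delta x,\Delta t)=\varphi(p')-\varphi(p)$ satisfies
$$|\Delta x|\le\tfrac9{16}h,\qquad \Delta t\ge\tfrac{15}{16}h .$$
Join $\varphi(p)$ to $\varphi(p')$ by moving at speed $+1$ for a time $(\Delta t+\Delta x)/2\ge3h/16$, and then at speed $-1$. The turning point is a *bend*. Extend $\varphi$ by sending the step onto this path, affinely in time.

An *event* is a bend, or the image of a sample other than a site. Measured from any site, its coordinates are dyadic forms in the units.

**Lemma 8.** *The map $\varphi$ is continuous and satisfies conditions 1 and 2 of Definition 2. The image of a step lies in the future of its first sample. An event on the image of a signal descending from $x_j$ lies in the future of $x_j$, at a time at least $w_j$.*

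*Proof.* Continuity, condition 1 and the statements about the future hold by construction.

Let $z$ be on a step of duration $h\le2\eta r(p)$ starting at $p$. Then $\varphi(z)$ is in the future of $p$ and at most $17h/16$ later. So
$$\|\varphi(z)-z\|\le2h\le4\eta r(p).$$
The ball $B(z,r(p)-h)$ lies inside $B(p,r(p))$, so $\lambda(z)\ge r(p)/2$. This gives condition 2.

A first step from $x_j$ lasts $\eta u_j/4$. Its bend therefore occurs at a time at least $3\eta u_j/64\ge w_j$, and the events of descendants come later. ∎

The paths are drawn by *main atoms* $\mu^+$ and $\mu^-$, of speeds $+1$ and $-1$, for each meta-signal $\mu$ of $\mathcal A$. The *order* of an event lists the main atoms that end there and those that start there. If the event is the image of a collision, the order also names the rule. There are finitely many possible orders.

Two signals with the same meta-signal are parallel. Either they are disjoint, and so are their images, or one ends where the other starts. So each atom named in an order belongs to a single path.

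**Lemma 9.** *Let $q\in\Omega$, with coordinates given as $F$-linear forms in the units. Suppose a linear program has the messages of a run of consecutive sites, including all sites within $2t_q$ of $x_q$ and those whose units occur in $q$. Under the hypothesis of Lemma 6, it can list the events in $\Gamma(q)$ with their orders.*

*Proof.* Measured from a site, all collisions and samples have coordinates that are $F$-linear in the units. By Lemma 6, the program can follow the evolution in any cone whose base it knows, one collision at a time. It can also carry out the tests of Sect. 5.1 and compute the integer parts above.

By Lemma 8, it suffices to find the images of the steps that start in $\Gamma(q)$. Let such a step go from $p$ to $p'$. Its image is determined by the samples in $\Gamma(p')$ and their radii. By Lemma 7 these samples are finite in number, and each search for a radius ends. By test 1, every cone examined in these searches has its base within $11t_{p'}/8$ of $x_{p'}$.

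If $p$ is a site, that interval contains no other site, because $t_{p'}\le u/64$, where $u$ is the unit of $p$. Otherwise $t_{p'}\le\frac{65}{64}t_p$, and the interval lies within distance
$$(t_q-t_p)+\tfrac1{128}t_p+\tfrac{11}8\cdot\tfrac{65}{64}t_p\le2t_q$$
of $x_q$. In both cases the known sites give the true result. ∎

## 6 Drawing the Rounded Diagram

The simulator $\mathcal B_{\mathcal A}$ is described in the coordinates
$$X=x+4t,\qquad Y=\Lambda t,\qquad \Lambda=256C .$$
The shear makes all simulated signals go right, so messages need only travel in that direction. Main atoms have speeds $5/\Lambda$ and $3/\Lambda$ in these coordinates. A speed $s$ in these coordinates is the speed $\Lambda s-4$ in the original ones.

The pattern of site $i$ consists of its message and the cell $(x_i,w_i,0)$, with empty memory. At $x_i$ stands a rule that emits the origin, clock and probe of this cell, and $\mu^+$ for each signal $\mu$ leaving the site. There is one such rule for each value of a site. Its input is made of dummy atoms that occur nowhere else.

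### 6.1 Covering the Line and Gathering Messages

Cells are of two kinds, *makers* and *plotters*. The initial cell of site $i$ is a maker. A maker outputs a plotter on its own column. Unless this column ends at $x_{i+1}$, it also outputs a maker on the next column of width $w_i$.

The ratio $G_i/w_i$ is an integer that can be read from the message. So these columns tile $[x_i,x_{i+1})$, where $x_{n+1}=\infty$. A plotter outputs plotters on its own column or on its two halves. By Lemma 5, no two cells interfere.

The memory of a cell descending from site $i$ is a record written in $[a+w/8,a+w/4]$. It holds the kind of the cell, a parity bit, and the dyadic numbers $(a-x_i)/w_i$, $w/w_i$ and $\tau/w_i$. It also holds the labels and the starting positions, relative to $x_i$, of all rays recorded by the ancestors of the cell.

A ray that the probe meets at offset $y$ started from $a+y-v(\tau+2y)$. The cell adds these rays to its list and discards duplicates.

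**Lemma 10.** *A cell $(a,w,\tau)$ descending from site $i$ knows the messages of a run of consecutive sites ending with $x_i$. This run includes every $x_j$ with $a-v\tau<x_j\le x_i$.*

*Proof.* Put $o=a-v\tau$. The probe meets the rays that started in $\bigl(o,\;o+(1-2v)w/2\bigr)$. For the initial cell, this interval contains the message of $x_i$. Rays of later sites never enter the columns concerned.

A child at offset $y\ge0$ starts at time $\tau+Cw+y$. Its value $o'$ satisfies $o'\ge o-vCw=o-w/16$. Its width is at least $w/2$, so its interval is longer than $w/16$ and extends beyond $o$.

By induction, a cell knows exactly those rays of sites $1,\dots,i$ that started to the right of the least value of $o$ in its lineage. ∎

### 6.2 Plotters

A plotter starting at slanted time $Z_0$ is in charge of the *box*
$$a\le X<a+w,\qquad Z_0+2Cw\le Z<Z_0+3Cw .$$
In the original coordinates, the lower left corner of the box is $(x_0,t_0)$, with $t_0=(\tau+2Cw)/\Lambda$ and $x_0=a-4t_0$. Its points satisfy $|x-x_0|<w$ and $0\le t-t_0<w/128$. So the box lies in the cone of $q=(x_0,t_0+2w)$.

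The plotter makes three tests, in order:

1. $3w\le t_0$;
2. the cone with apex $(x_0,t_0+3w)$ contains at most $\log_2(w_i/w)$ collisions;
3. the box contains at most one event.

These tests can be carried out. If the first holds, the points within $2t_q$ of $x_0$ lie in $(a-8t_0,a)$. Also $v\tau=16t_0-w/8>8t_0$. By Lemma 10, the cell knows all sites in that interval, which contains the base of the cone in test 2. If the second test holds, then $q\in\Omega$, and Lemma 9 applies. The program thus halts in every case.

If a test fails, the plotter *splits*: it outputs two plotters on the halves of its column, with its own parity. They start at slanted time $Z_0+Cw$, so their boxes begin at $Z_0+2Cw$, where its own box begins.

Otherwise the plotter *succeeds*. It outputs one plotter on the same column, with the opposite parity. The new box begins where the old one ends.

If a successful box contains an event, at $(X^*,Z^*)$, the plotter also outputs a *trigger*. This consists of three marks, all bearing the parity of the plotter:

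- a *mirror* at $a$;
- a *target* at $X^*$, labelled with the order of the event;
- a *fuse* at offset $y=(Z^*-Z_0-Cw)/(4C)\in[w/4,w/2)$.

Their offsets are dyadic forms in the inputs. Once activated, the fuse moves at speed $-1/(4C-1)$. It reaches the mirror at slanted time $Z_0+Cw+4Cy=Z^*$. Both are replaced by a *spark* of speed $1$, which meets the target exactly at the event. There the spark and the target vanish, and main atoms are erased and emitted according to the order. If $X^*=a$, this happens as soon as the fuse reaches the mirror.

Atoms of triggers with different parities ignore each other. Triggers of the same parity never meet. Indeed, two plotters with overlapping columns lie on one line of descent. Suppose a successful box on this line ends at slanted time $Z_1$, so that its trigger is gone before $Z_1$. The next success, of width $w'$, has the other parity, and its box ends at $Z_1+Cw'$. Any later success has a width $w''\le w'$. Its trigger is activated $Cw''$ before its box begins, hence no earlier than $Z_1$.

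### 6.3 Correctness

**Lemma 11.** *For every $t_1<T$, finitely many cells start before time $Y=\Lambda t_1$.*

*Proof.* Finitely many makers start before that time, so the plotters concerned descend from finitely many first plotters. The corner time $t_0$ does not decrease along a line of descent. It is therefore bounded below by a positive constant.

Fix $t_2$ with $t_1<t_2<T$. Before $t_2$ there are finitely many collisions of $\mathcal A$. By Lemmas 7 and 8 there are also finitely many events. Consider a plotter that starts before $\Lambda t_1$. If its width is small enough, its box and the cone of test 2 lie before $t_2$, and it passes all three tests.

So the widths, and with them the durations of rounds, are bounded below. Each cell has at most two children, and the claim follows. ∎

Hence $\mathcal B_{\mathcal A}$ draws finitely many segments before each time $t_1<T$, and has no accumulation before $T$.

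Next, every event $z=(x,t)$ with $t<T$ lies in a successful box. Let $z$ be on the image of a signal descending from $x_j$. Lemma 8 gives $3t\le X-x_j\le5t$ and $t\ge w_j$. So $X\in[x_i,x_{i+1})$ for some $i\ge j$, and $X-x_i\le5t$. Moreover $w_i\le t$. This is known if $i=j$, and otherwise $w_i\le d_i/5\le(x_i-x_j)/5\le t$.

Suppose $X$ lies in the column of the $k$-th maker of site $i$, counting from $0$. The first box of that column begins at slanted time
$$-x_i+(k+3)Cw_i\le-x_i+8Ct .$$
The slanted time of $z$ is at least $-x_i+(\Lambda-5)t$, which is later.

Follow the plotters whose column contains $X$, as long as their boxes do not begin after $z$. They all start before $z$, so by Lemma 11 there is a last one. It cannot split, and its box contains $z$. Successful boxes are disjoint, so the order of $z$ is executed exactly once. Since triggers fire only at events, induction over the events shows that the main atoms draw exactly $\varphi(D)$ before time $T$.

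The decoder reads a single point. On the initial rule at $x_i$ it returns the value of the site. Where an order naming a rule is executed, it returns that rule. Elsewhere it returns the set of $\mu$ such that $\mu^+$ or $\mu^-$ is present.

The image of a vertex has no other preimage. Features disjoint from the vertex have disjoint images, and time strictly increases along the images of its own signals. So condition 3 of Definition 2 holds.

In the coordinates $(X,Y)$, the only speeds used are
$$0,\ \pm1,\ \tfrac12,\ \tfrac13,\ \tfrac1{2C-1},\ \tfrac{-1}{4C-1},\ \tfrac1{16C},\ \tfrac3\Lambda,\ \tfrac5\Lambda,\ \text{ and the }\ \tfrac{\theta_j}{2-\theta_j}.$$
Let $S_\theta$ be the corresponding set of speeds in the original coordinates. It depends neither on $\mathcal A$ nor on $\varepsilon$. The following has been proved.

**Lemma 12.** *The machine $\mathcal B_{\mathcal A}$ has its speeds in $S_\theta$. With algebraic codes, it $\varepsilon$-simulates $\mathcal A$ on every configuration. With linear codes, it does so on every configuration whose codes are sound.*

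## 7 An Obstruction from Transcendence

### 7.1 Detecting a Rule

The *word* of a configuration is the sequence of its values. A *history* of a run is the sequence of its words at time $0$ and at the first $k$ collision times, for some $k$.

Say that $\mathcal B$ *detects* a rule $\rho$ of $\mathcal A$ through an encoding if there is a set of *accepting* histories with the following property. The rule $\rho$ is applied in the run of $\mathcal A$ from $c$ if and only if the run of $\mathcal B$ from the encoding of $c$ has an accepting history.

The output of a decoder at any time is determined by a history. So, on configurations where $\mathcal A$ has no accumulation, an $\varepsilon$-simulation detects every rule. The same is true of any notion of simulation in which the application of a rule is witnessed by a history.

In this section $K$ is the field generated by the speeds of $\mathcal B$. A *$K$-polyhedron* is a set defined by finitely many homogeneous linear equations and strict inequalities with coefficients in $K$.

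**Lemma 13.** *The vectors of initial positions from which $\mathcal B$ has a given history form a $K$-polyhedron.*

*Proof.* Use induction on the length of the history. The positions at its last collision time are $K$-linear in the initial ones. So is the time needed for any two converging neighbours to meet. The next word says which of these times are minimal, and this is a conjunction of equations and strict inequalities. ∎

For $s\in(0,1)$, a machine $\mathcal A_s$ is built from Sect. 3.2 with $\theta_1=s$, without the shrinking of Sect. 3.3. Its speeds, halved to meet the convention of Sect. 2.1, lie in $\mathbb Q(s)$.

It is started on a row of marks. All gaps equal $1$, except three labelled ones $g_1,g_2\in(1,2)$ and $g_3\in(3,4)$. Any number of unit gaps may separate these three. The program searches for an integer $n\ge0$ and a positive dyadic number $q$ such that $g=(g_1,g_2,g_3)$ lies on the plane
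$$\Pi_{n,q}:\quad g_3=g_2+qs^ng_1 .$$
If it finds them, it erases its registers and stops with a special rule $\rho$. Every instruction is followed by a full scan, so there is no accumulation.

Two facts are used below. First, the set of $g$ for which $\rho$ is applied is meagre. Second, for every $n$ and every open box of parameters, some plane $\Pi_{n,q}$ meets the box.

### 7.2 A Functional Equation

The next lemma is a category form of the classical solution of Pexider's equation (see Kuczma, 2009).

**Lemma 14.** *For $j=1,2,3$, let $\psi_j$ be a continuous function on a comeagre subset $C_j$ of an open interval. Let $\kappa>0$. Call $(x,y)$ admissible if $x\in C_1$, $y\in C_2$ and $y+\kappa x\in C_3$. Suppose that*
$$\psi_1(x)+\psi_2(y)+\psi_3(y+\kappa x)=0$$
*for all admissible pairs near an admissible pair $(\bar x,\bar y)$. Then there is an $\alpha$ such that $\psi_1,\psi_2,\psi_3$ are affine near $\bar x$, $\bar y$, $\bar y+\kappa\bar x$, with slopes $\kappa\alpha$, $\alpha$, $-\alpha$.*

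*Proof.* By rescaling $x$, assume $\kappa=1$. Fix a small $h$. For comeagre many $(x,y)$ in a small fixed rectangle, both $(x+h,y)$ and $(x,y+h)$ are admissible. Subtracting the two equations gives
$$\psi_1(x+h)-\psi_1(x)=\psi_2(y+h)-\psi_2(y).$$
By continuity, this holds throughout the rectangle wherever both sides are defined. So both sides equal a number $A(h)$ that depends only on $h$.

Choosing $x$ with $x,\,x+h,\,x+h+h'\in C_1$ shows that $A(h+h')=A(h)+A(h')$ for small $h,h'$. Choosing $x$ close to $\bar x$ shows that $A(h)\to0$ as $h\to0$. Hence $A(h)=\alpha h$ near $0$.

Taking $x=\bar x$ and $y=\bar y$ gives the claim for $\psi_1$ and $\psi_2$. Every $z\in C_3$ near $\bar x+\bar y$ is the sum of an admissible pair near $(\bar x,\bar y)$, which gives the claim for $\psi_3$. ∎

### 7.3 No Tame Encoding Suffices

**Theorem 15.** *Let $\mathcal B$ be a signal machine, and let $s\in(0,1)$ be transcendental over the field $K$ generated by its speeds. Then $\mathcal B$ does not detect the rule $\rho$ of $\mathcal A_s$ on the configurations above through either of the following:*

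1. *a local encoding whose patterns are Baire measurable in each gap when the others are fixed, in particular a Borel local encoding;*
2. *an encoding, local or not, computed by a BSS machine over $\mathbb R$.*

*Proof.* Both parts use a degree bound. Let $V\subset\mathbb R$ be a finite-dimensional vector space over $K$. Choose a basis of its span over $K(s)$, and rescale it so that all elements of $V$ have coordinates in $K[s]$. The degrees of these coordinates are less than some $N$. Consequently
$$V\cap s^NV=\{0\}. \tag{1}$$

Suppose $\mathcal B$ detects $\rho$. For a fixed initial word, Lemma 13 shows that the accepted position vectors form a countable union of $K$-polyhedra. Call these polyhedra accepting.

*Part 1.* Separate the three variable gaps by enough unit gaps that no pattern depends on two of them. A Baire measurable function is continuous on a comeagre set (Kechris, 1995, Theorem 8.38). So there are open intervals $I_j$ and comeagre sets $C_j\subset I_j$ such that the encoded word is constant on $C_1\times C_2\times C_3$, and the position vector there is
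$$y(g)=f_1(g_1)+f_2(g_2)+f_3(g_3)\in\mathbb R^l ,$$
with $f_j$ continuous on $C_j$. The shift of the sites caused by changing $g_j$ is included in $f_j$.

Let $W_j$ be the space of $a\in K^l$ such that $a\cdot f_j$ is affine on $C_j$. This space can only grow when $I_j$ shrinks, and its dimension is at most $l$. Shrink $I_j$ until the dimension is maximal. Then any $a\cdot f_j$ that is affine on the part of $C_j$ in some subinterval is affine on all of $C_j$.

The slopes of the functions $a\cdot f_j$, for $a\in W_j$, form a finite-dimensional $K$-space $V_j$. Apply (1) to $V=V_1+V_2$. Choose $q$ such that $\Pi_{N,q}$ meets $I_1\times I_2\times I_3$, and put $\kappa=qs^N$.

The admissible pairs $(g_1,g_2)$, in the sense of Lemma 14, are comeagre in a non-empty open set. Each of them gives a point of $\Pi_{N,q}$, so its encoding lies in an accepting polyhedron. By the Baire category theorem, the pairs corresponding to a single accepting polyhedron $P$ are dense in some open rectangle. By continuity, each equation $a\cdot y=0$ of $P$ holds at all admissible pairs of that rectangle. Fix a point $\bar g\in\Pi_{N,q}$ above the rectangle with $y(\bar g)\in P$.

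For each equation of $P$, apply Lemma 14 to $\psi_j=a\cdot f_j$. By maximality, $a\in W_1\cap W_2$. So $\alpha\in V_2$ and $qs^N\alpha\in V_1$, and (1) forces $\alpha=0$. Each $a\cdot f_j$ is therefore constant near $\bar g_j$.

It follows that the equations of $P$ hold for all $g\in C_1\times C_2\times C_3$ near $\bar g$, including those off the plane. The strict inequalities of $P$ hold there by continuity. So a non-meagre set of parameters is accepted, a contradiction.

*Part 2.* A BSS machine has countably many halting paths, each followed by a semi-algebraic set of inputs. One of these sets contains an open box of parameters. On a smaller box, the encoded word is constant and the positions are rational functions of $g$ without poles. Multiplying by the square of a common denominator does not affect membership of a $K$-polyhedron. So assume that $y(g)$ is a vector of real polynomials. Let $V$ be the $K$-span of their coefficients, with its basis and its bound $N$ as above.

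Choose $\Pi_{N,q}$ meeting the box. Some accepting polyhedron $P$ contains $y(g)$ for a non-meagre set of $g$ in this plane. If all equations of $P$ held identically in $g$, a non-empty open set would be accepted. So one of them gives a non-zero polynomial $a\cdot y(g)$ that vanishes on the plane.

Expand its coefficients in the chosen basis. Some component is a non-zero polynomial in $K[s][g_1,g_2,g_3]$, of degree less than $N$ in $s$, that vanishes when $g_3=g_2+qs^Ng_1$. It is then divisible by $g_3-g_2-qs^Ng_1$, which has degree $N$ in $s$. This is impossible. ∎

## 8 Conclusion

**Theorem 16.** *There is a signal machine $\mathcal U$, with rational speeds, such that for every signal machine $\mathcal A$ and every $\varepsilon\in(0,\frac12)$:*

1. *$\mathcal U$ $\varepsilon$-simulates $\mathcal A$ on every configuration, through a local encoding of radius 1;*
2. *if the speeds of $\mathcal A$ are algebraic, this encoding can be taken Borel, with patterns of bounded size, and commuting with translations and with dilations of configurations of at least two sites;*
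3. *for arbitrary speeds, an encoding with those properties works whenever the gaps are commensurable or linearly independent over the field of the speeds, hence on all rational and almost all real configurations;*
4. *for arbitrary speeds, a Borel encoding that need not be local works on every configuration.*

*Proof.* Take $m=0$, and let $\mathcal U$ be the machine of Theorem 3 for the set $S_\theta$. Apply Lemma 12 with (E3), (E1), (E2) and (E4) respectively. Then compose with the exact simulation of $\mathcal B_{\mathcal A}$ by $\mathcal U$.

The decoder of $\mathcal B_{\mathcal A}$ reads a single point, so the composite is again a decoder. The pattern of site $i$ in $\mathcal B_{\mathcal A}$ has at least two points, has diameter $w_i/2$, and is at distance at least $d_i/2$ from the other patterns. So the nearest neighbour of each of its points belongs to the same pattern. The composite encoding therefore keeps the stated properties. ∎

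Locality, Borel measurability and arbitrary real speeds can thus be had two at a time. By Theorem 15, they cannot be had together. The exact boundary is as follows.

**Theorem 17.**

1. *Let $E$ be a subfield of $\mathbb R$. Some machine $\varepsilon$-simulates all machines with speeds in $E$, on all configurations and through Borel local encodings, if and only if $E$ has finite transcendence degree over $\mathbb Q$. In that case one machine with speeds in $E$ does so for every $\varepsilon$.*
2. *If ZF is consistent, then the statement "some signal machine $\varepsilon$-simulates every signal machine, on all configurations, through local encodings" is independent of ZF + DC.*

*Proof.* If the degree is finite, choose a transcendence basis $\theta_1,\dots,\theta_m$ of $E$ in $(0,1)$. Repeat the proof of Theorem 16 with these constants and (E1). The speeds of the resulting machine lie in $E$.

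If the degree is infinite, let $\mathcal B$ be any machine. Some $s\in E\cap(0,1)$ is transcendental over the field of its speeds. By Theorem 15, $\mathcal B$ does not simulate $\mathcal A_s$ through a Borel local encoding.

For the second claim, the statement holds in ZFC by Theorem 16. If ZF is consistent, so is ZF + DC together with the assertion that every set of reals has the Baire property (Shelah, 1984). In that theory every local encoding is Baire measurable in each gap. The proof of Theorem 15 uses only dependent choice, so the statement is false there. ∎

Two questions remain. First, the cells spread over the line and remember the initial sites in their past, whereas the macro-signals of Becker et al. (2021) have bounded content and stay close to the signals they represent. It is open here whether the positive half of Theorem 17(1) can be obtained with macro-signals of that kind.

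Second, Theorem 15 concerns simulators that report a collision after finitely many collisions of their own. Accumulations allow exact multiplication (Durand-Lose, 2008b), so simulators that use them are not subject to this argument. Intrinsic universality for machines that continue after accumulations is not addressed in this paper.
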